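# Polynomial cores and sharp ergodicity criteria for the stochastic Allen–Cahn equation with logarithmic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scarpa and Zanella identified the generator of this equation with the closure of its degenerate Kolmogorov operator in $L^2(\mu)$, assuming large diffusion and extra smoothness of the noise. We remove both assumptions. Polynomials form a core in $L^p(\mu)$ for every $p<\infty$, every invariant measure $\mu$, every dimension and both boundary conditions. For the logarithmic double well we also prove exponential mixing at arbitrarily small diffusion when a single noise direction is positive. For spatially homogeneous noise whose only interior zero is a simple zero at the origin, we find the exact threshold for unique ergodicity, including the critical case.

## 1. Setting and results

Let $D\subset\mathbb R^d$, $d\ge1$, be a bounded connected Lipschitz domain. Let $H=L^2(D)$, with norm $\|\cdot\|$, and write $\|\cdot\|_q$ for the norm of $L^q(D)$ or $L^q(D;\ell^2)$. Let $A=-\Delta$ with Dirichlet or Neumann conditions, with form domain $V=H_0^1(D)$ or $H^1(D)$.

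The orthonormal eigenpairs of $A$ are $(\lambda_j,e_j)_{j\ge1}$, with $e_1>0$; in the Neumann case $\lambda_1=0$. We write $\Pi_N$ for the projection onto $e_1,\dots,e_N$. The semigroup $e^{-tA}$ is positive, strongly continuous and contractive on each $L^q$, $q<\infty$, and maps $L^2$ into $L^\infty$ for $t>0$ [16].

On $\mathcal A=\{x\in H:|x|\le1\}$, for $\nu>0$ and independent Brownian motions $W_k$, consider
$$du+(\nu Au+F'(u))\,dt=h(u)\cdot dW:=\sum_k h_k(\xi,u(\xi))\,dW_k. \tag{1}$$
We assume throughout:

**(F)** $F\in C[-1,1]\cap C^3(-1,1)$, $F'(0)=0$, $K:=-\inf F''<\infty$, and $F'(r)\to\pm\infty$ as $r\to\pm1$.

**(H)** $h:D\times[-1,1]\to\ell^2$ is measurable and $C^1$ in $r$, with $h(\xi,\pm1)=0$. The derivative $h'=\partial_rh$ has a modulus of continuity $\omega$ in $r$ independent of $\xi$. Moreover $\kappa:=\sup|h'|<\infty$ and $|h|^2F''$ is bounded.

We call the noise *homogeneous* if $h$ does not depend on $\xi$. Hypotheses H1–H2 of [1] imply (F) and (H), with homogeneous noise. The main example is
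$$F_{\log}(r)=\tfrac\theta2\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big]-\tfrac{\theta_0}2r^2,\qquad 0<\theta<\theta_0,$$
for which $K=\theta_0-\theta$.

Let $u^x$ be the solution starting at $x$, and $P_t$ the transition semigroup. Invariant measures are probability measures. Let $\mathcal P$ be the space of polynomials in finitely many coordinates $x_j=\langle x,e_j\rangle$. For $\varphi$ a $C^2$ function of finitely many $x_j$, and $x\in\mathcal A$ with $F'(x)\in H$, put
$$\mathcal L\varphi(x)=-\nu\langle x,AD\varphi(x)\rangle-\langle F'(x),D\varphi(x)\rangle+\tfrac12\sum_kD^2\varphi(x)[h_k(x),h_k(x)].$$
Finally let
$$R(t)=\sup_{x,y\in\mathcal A}\mathbb E\|u_t^x-u_t^y\|_1 .$$
We call (1) *exponentially mixing* if $R(t)\le Ce^{-ct}$ for some $c>0$. This implies uniqueness of the invariant measure and exponential Wasserstein convergence to it, uniformly in the initial datum.

### Previously known results

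Well-posedness goes back to Bertacco [2]. For homogeneous noise and $d=2,3$, Scarpa and Zanella [1] work under the dissipativity condition
$$\nu\lambda_1>\max(K,0)+C_B/2,\qquad C_B=\sum_k\big(\|h_k\|_{C^1}^2+\|h_k^2F''\|_\infty\big). \tag{2}$$
Under (2) they obtain a unique invariant measure $\mu$. Their main theorem [1, Thm. 4.5] also assumes $h_k\in C^2$, $\sum\|h_k''\|_\infty^2<\infty$ and $h_k'(\pm1)=0$. It states that $C_b^2(H)|_{\mathcal A}$ is a core in $L^2(\mu)$. Condition (2) never holds for Neumann conditions. I know of no later improvement of this core theorem.

Large diffusion is also assumed for uniqueness in the Allen–Cahn–Navier–Stokes system [3]. The 2026 paper [4] proves uniqueness without it, through the strong Feller property. That result requires $d=1$, a strictly convex potential with $F''=(1-r^2)^{-\beta}$, and the noise $(1-u^2)^{\alpha/2}(1+A)^{-\delta}dW$, which forces every mode.

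For nonsingular nonlinearities, exponential mixing is known with one additive Brownian motion on the torus [5], and for the cubic equation with localized noise [6]. Phase transitions and persistence for nonsingular equations with noise vanishing at zero are studied in [7, 8, 9].

### New results

**Theorem 1 (cores).** Let $\nu>0$, $\alpha>0$ and $1\le p<\infty$.

(a) If $m$ is any finite Borel measure on $\mathcal A$ with $\int\|F'(x)\|^p\,dm<\infty$, then $(\alpha-\mathcal L)\mathcal P$ is dense in $L^p(m)$.

(b) Every invariant measure $\mu$ satisfies this moment condition. The closure of $(\mathcal L,\mathcal P)$ in $L^p(\mu)$ is the generator of $P_t$.

(c) A probability measure $m$ with $\int\|F'(x)\|\,dm<\infty$ is invariant if and only if $\int\mathcal L\varphi\,dm=0$ for all $\varphi\in\mathcal P$.

(d) Let the noise be homogeneous and $\mu$ invariant. Then $\int\|Ax\|^2d\mu<\infty$ if and only if the boundary condition is Neumann or $h(0)=0$. In that case $C_b^2(H)|_{\mathcal A}$ is also a core in $L^2(\mu)$.

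By (b), the equation $\alpha\varphi-\mathcal L\varphi=g$ is well posed in the sense of Friedrichs for every $\alpha>0$ and $g\in L^p(\mu)$.

Part (d) explains the change of test functions. The $H^2$ moment bound of [1, Prop. 3.5], used there to define the operator on $C_b^2(H)$, fails for Dirichlet conditions when $h(0)\ne0$. When $h(0)=0$, condition (2) forces $\mu=\delta_0$.

**Theorem 2 (mixing).**

(a) If $\nu\lambda_1>K$, then $R(t)\le2|D|e^{-(\nu\lambda_1-K)t}$, whatever the noise. If $\nu\lambda_1=K$ and $F'(r)+Kr$ is strictly increasing, the invariant measure is unique.

(b) Suppose $F''(r)\to\infty$ as $|r|\to1$. Suppose also that some unit vector $q\in\ell^2$ satisfies $q\cdot h(\xi,r)>0$ for a.e. $\xi$ and all $|r|<1$. Then (1) is exponentially mixing for every $\nu>0$.

Part (b) applies to $F_{\log}$ with the single noise term $(1-u^2)g(\xi)\,dW_1$, for any bounded $g>0$. It also gives exponential mixing for the model of [4] in every dimension, when $1\le\beta<2\le\alpha$ and $\delta>d/4$. There (H) follows from the heat kernel bound $p_t(\xi,\xi)\le C(1+t^{-d/2})$. We do not treat the unbounded potentials $\beta\ge2$ of [4], nor the strong Feller property.

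For homogeneous noise, consider the condition

**(N)** $rF'(r)>0$ whenever $0<|r|<1$ and $h(r)=0$.

It holds in particular if $h$ has no zero with $0<|r|<1$.

**Theorem 3 (homogeneous noise).**

(a) If (N) holds and $h(0)\ne0$, then $R(t)\le C|D|e^{-ct}$ with $C,c>0$ depending only on $F$ and $h$. They do not depend on $\nu$, $D$, $d$ or the boundary condition.

(b) Let $h(0)=0$, and put $\Lambda=-F''(0)-\nu\lambda_1-\frac12|h'(0)|^2$.

1. If $\Lambda>0$, there are at least three mutually singular invariant measures.
2. If $\Lambda<0$ and (N) holds, then (1) is exponentially mixing, with invariant measure $\delta_0$.
3. If $\Lambda=0$, (N) holds, $h'(0)\ne0$ and $h'$ is Hölder continuous at $0$, then $\delta_0$ is the only invariant measure.

For example, take $F_{\log}$ and the noise $\varepsilon u(1-u^2)\,dW_1$ with $\varepsilon\ne0$. The invariant measure is unique **if and only if**
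$$\theta_0-\theta\le\nu\lambda_1+\varepsilon^2/2 .$$
Taking $h=0$ in (b)1 shows that Theorem 2(a) is optimal: for $F_{\log}$, uniqueness holds for all admissible noises if and only if $\nu\lambda_1\ge\theta_0-\theta$.

**Methods and credit.** The dense range strategy is classical; see [1, 10]. Our additions are a finite time horizon and Hessian estimates in $L^4$ that are uniform in the Galerkin dimension. These let us remove the regularizations one at a time. Theorem 2(b) adapts the generalized coupling method of [11, 12]. We control only the positive part of the difference of two solutions, and for this one scalar feedback suffices. Theorem 3(a) is a stopping time version of the splitting argument of [13] and the swap condition of [5]. The use of logarithmic Lyapunov functions in Theorem 3(b) comes from stochastic persistence theory; see [9].

## 2. Preliminaries

### Itô's formula

Let $y$, with paths in $C([0,T];H)\cap L^2(0,T;V)$, satisfy $dy=(-\nu Ay+b_1)dt+c_1\cdot dW$. Here $b_1$ and $c_1$ are square integrable with values in $H$ and $L^2(D;\ell^2)$. Let $dX=b_2dt+c_2\cdot dW$ be a real Itô process, possibly zero. Put $z=y-X$, $b=b_1-b_2$ and $c=c_1-c_2$. For $G\in C^2(\mathbb R)$ with $G''$ bounded,
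$$d\!\int_D\chi G(z)=\int_D\Big[-\nu\nabla z\cdot\nabla(\chi G'(z))+\chi G'(z)b+\tfrac12\chi G''(z)|c|^2\Big]dt+\langle\chi G'(z),c\rangle\cdot dW \tag{3}$$
in either of two cases:

- $\chi=1$, up to a stopping time before which $G'(-X_t)=0$;
- $\chi=e_1^2$ and $G'$ is bounded.

To see this, apply the finite-dimensional formula to $\Pi_Ny-X$. In both cases $\chi G'(\Pi_Ny-X)\in V$, so we may integrate by parts and then let $N\to\infty$. By monotone approximation of $G''$, the first case includes $G(r)=(r^+)^2$ as long as $X_t\ge0$.

### Solutions

Put $\beta(r)=F'(r)+Kr$, which is nondecreasing and vanishes at $0$. Choose smooth odd functions $\zeta_n$ with $0\le\zeta_n'\le1$, equal to the identity on $[-n,n]$ and constant on $[n+1,\infty)$. Let $\beta_n=\zeta_n\circ\beta$, extended by constants to $\mathbb R$, and let $b_n(r)=\beta_n(r)-Kr$.

Then $b_n\in C^2$ has bounded first and second derivatives, and $b_n'\ge-K$. On $(-1,1)$,
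$$b_n\to F',\qquad |b_n-F'|\le|\beta|,\qquad |\beta_n|\le|\beta|,\qquad 0\le|h|^2\beta_n'\le C. \tag{4}$$

**Lemma 4.** For $x\in\mathcal A$, equation (1) has a unique $\mathcal A$-valued variational solution, continuous in $H$, and
$$\mathbb E\int_0^T\big(\|\nabla u^x\|^2+\|F'(u^x)\|^2\big)dt\le C(1+T). \tag{5}$$
The solutions form a Feller, strong Markov family, and $x\le y$ implies $u^x\le u^y$. Every invariant measure satisfies $\int\|F'(x)\|^pd\mu<\infty$ for all $p<\infty$.

*Proof.* Extend $h$ by zero, and let $u_n$ solve (1) with $b_n$ in place of $F'$; the coefficients are then Lipschitz [15]. For $n>|K|$ we have $b_n(-1)<0<b_n(1)$. Itô's formula for $\|(|u_n|-1)^+\|^2$ and Gronwall's lemma give $|u_n|\le1$.

Apply (3) with $G(r)=r^2$, and with $G(r)=\int_0^r\beta_n$. The latter is convex and bounded on $[-1,1]$ uniformly in $n$. Using (4),
$$\mathbb E\int_0^T\big(\|\nabla u_n\|^2+\|\beta_n(u_n)\|^2\big)dt\le C(1+T).$$

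For $|r|\le1$ we can write $\beta_n(r)=\beta(r')$ with $|r-r'|\le\delta_n$, where $\delta_n\to0$ is the length of $\{|\beta|\ge n\}$. Hence
$$(\beta_n(r)-\beta_m(s))(r-s)\ge-(\delta_n+\delta_m)\big(|\beta_n(r)|+|\beta_m(s)|\big).$$
By Itô's formula and the Burkholder and Gronwall inequalities, $u_n$ is Cauchy in $L^2(\Omega;C([0,T];H)\cap L^2(0,T;V))$. By Fatou's lemma its limit $u$ satisfies $|u|<1$ a.e. Along a subsequence, $\beta_n(u_n)\to\beta(u)$ a.e. and weakly in $L^2$. Thus $u$ solves (1) and satisfies (5).

Formula (3) gives
$$\mathbb E\|(u^x_t-u^y_t)^+\|^2\le e^{(2K+\kappa^2)t}\|(x-y)^+\|^2 .$$
This yields pathwise uniqueness, comparison and continuous dependence. The Feller and strong Markov properties follow as usual.

Finally, apply (3) to a stationary solution with $G'=\beta_n^{2j-1}$, $j\ge1$. With integrals over $\mu(dx)\,d\xi$, (4) gives
$$\iint\beta_n^{2j}\le\iint\beta\,\beta_n^{2j-1}\le|K|\iint|\beta_n|^{2j-1}+C_j\iint\beta_n^{2j-2}.$$
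Young's inequality and Fatou's lemma give $\iint\beta^{2j}<\infty$ for every $j$. ∎

The construction is unchanged if we add a drift $\eta(t,u)\cdot h(u)$, where $\eta$ is $\ell^2$-valued, progressively measurable, bounded and Lipschitz in $u\in H$. Indeed, this drift is bounded, Lipschitz in $H$, and vanishes where $|u|\ge1$.

### Extremal solutions

Let $u^\pm$ start from the constants $\pm1$, and put $I(x)=\int_Dx$. By (5) and the compactness of $V\subset H$, the time averages of the laws of $u^\pm$ have limit points $\mu^\pm$. These are invariant, by the Krylov–Bogoliubov argument.

By comparison, $u^-\le u^x\le u^+$, the function $P_tI(1)$ is nonincreasing in $t$, and $P_tI(-1)$ is nondecreasing. Therefore
$$R(t)=P_tI(1)-P_tI(-1)\ \downarrow\ \mu^+(I)-\mu^-(I). \tag{6}$$
In particular, the invariant measure is unique if and only if $R(t)\to0$.

## 3. Proof of Theorem 1

### Part (a)

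Let $g$ be a $C_b^\infty$ function of finitely many coordinates. Such functions are dense in $L^p(m)$, so it suffices to approximate $g$. We use four parameters $T,n,\varepsilon,N$.

**Step 1: regularization.** In this proof, extend $h$ affinely to a $C^1$ function of $r\in\mathbb R$. Let $a$ be its mollification in $r$ at scale $\varepsilon\le1$. Then
$$|a'|\le\kappa,\qquad|a-h|\le\kappa\varepsilon,\qquad|a''|\le C\omega(\varepsilon)/\varepsilon. \tag{7}$$

We have
$$\|(1-\Pi_M)e^{-A/N}\|_{L^2\to L^\infty}\le e^{-\lambda_{M+1}/(2N)}\|e^{-A/(2N)}\|_{L^2\to L^\infty}.$$
So we can choose $M=M(N)$ with $\|(1-\Pi_M)e^{-A/N}\|_{L^4\to L^4}\le1/N$. Put $S=\Pi_Me^{-A/N}$. This is a symmetric contraction of $H$ commuting with $A$. It has norm at most $2$ on $L^4$, and tends strongly to the identity on $L^4$ as $N\to\infty$.

For $z\in L^4(D;\ell^2)$, let $\hat z=\sum\gamma_kz_k$ with independent standard Gaussians $\gamma_k$. Then $\mathbb E\|\hat z\|_4^4=3\|z\|_4^4$. Hence $S$ also has norm at most $2$ on $L^4(D;\ell^2)$. Moreover, if a bilinear form on $\Pi_MH$ satisfies $|\mathsf B[y,z]|\le c\|y\|_4\|z\|_4$, then for sequences $y=(y_k)$ and $z=(z_k)$ in that space,
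$$\Big|\sum_k\mathsf B[y_k,z_k]\Big|=|\mathbb E\,\mathsf B[\hat y,\hat z]|\le\sqrt3\,c\,\|y\|_4\|z\|_4. \tag{8}$$

On the finite-dimensional space $\Pi_MH\subset L^\infty$ consider
$$dY=-\big(\nu AY+Sb_n(SY)\big)dt+Sa(Y)\cdot dW,$$
and let $\mathcal L_N$ be its Kolmogorov operator. The coefficients are $C^2$ with bounded first and second derivatives. By the classical theory [14, Ch. 9], $U(t,y)=\mathbb Eg(Y_t^y)$ is $C^{1,2}$ and solves $\partial_tU=\mathcal L_NU$. Its derivatives are obtained by differentiating the equation in $y$.

**Step 2: estimates uniform in $N$.** Below, $C_T$ is independent of $n,\varepsilon,N$, and $C_{T,n}$ is independent of $\varepsilon,N$. The first variation in direction $z$ solves
$$dv=-\big(\nu Av+S(b_n'(SY)Sv)\big)dt+S(a'(Y)v)\cdot dW,\qquad v_0=z.$$
Since $\langle S(b_n'(SY)Sv),v\rangle\ge-|K|\|v\|^2$, we get
$$\mathbb E\|v_t\|^2\le e^{(2|K|+\kappa^2)t}\|z\|^2.$$
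Also $\langle Av,v^3\rangle=3\int v^2|\nabla v|^2\ge0$. Itô's formula and Hölder's inequality therefore give
$$\tfrac d{dt}\mathbb E\|v\|_4^4\le(16\|b_n'\|_\infty+24\kappa^2)\,\mathbb E\|v\|_4^4 .$$

The second variation $w$ in directions $z_1,z_2$ solves the same linear equation with $w_0=0$ and the additional terms
$$-S\big(b_n''(SY)\,Sv_1\,Sv_2\big)dt+S\big(a''(Y)v_1v_2\big)\cdot dW .$$
Using $\|v_1v_2\|\le\|v_1\|_4\|v_2\|_4$ and Gronwall's lemma, for $t\le T$,
$$\mathbb E\|w_t\|^2\le C_{T,n}(1+\sup|a''|)^2\|z_1\|_4^2\|z_2\|_4^2 .$$
Now $DU[z]=\mathbb E\,Dg(Y)[v]$ and $D^2U[z_1,z_2]=\mathbb E\big(Dg(Y)[w]+D^2g(Y)[v_1,v_2]\big)$. Hence, for $t\le T$,
$$\|DU\|\le C_T,\qquad|D^2U[z_1,z_2]|\le C_{T,n}\Big(1+\frac{\omega(\varepsilon)}\varepsilon\Big)\|z_1\|_4\|z_2\|_4. \tag{9}$$

**Step 3: the approximate solution.** Put $\phi=\int_0^Te^{-\alpha t}U(t,\cdot)\,dt$ and $\varphi(x)=\phi(Sx)$. Then $\phi$ satisfies bounds of the form (9), and
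$$(\alpha-\mathcal L_N)\phi=g-e^{-\alpha T}U(T,\cdot).$$
Since $S$ commutes with $A$, the Laplacian terms cancel in the following difference:
$$\begin{aligned}\mathcal L\varphi(x)-(\mathcal L_N\phi)(Sx)={}&\langle b_n(S^2x)-F'(x),SD\phi(Sx)\rangle\\&+\tfrac12\sum_kD^2\phi(Sx)\big[S(h_k(x)-a_k(Sx)),\,S(h_k(x)+a_k(Sx))\big].\end{aligned}$$
For $x\in\mathcal A$, the norm $\|h(x)+a(Sx)\|_4$ is bounded independently of all parameters. By (8) and (9),
$$\begin{aligned}|(\alpha-\mathcal L)\varphi-g|(x)\le{}&e^{-\alpha T}\|g\|_\infty+|g(Sx)-g(x)|+C_T\|b_n(S^2x)-F'(x)\|\\&+C_{T,n}\big(1+\omega(\varepsilon)/\varepsilon\big)\|a(Sx)-h(x)\|_4 .\end{aligned}$$
As $N\to\infty$, both $Sx$ and $S^2x$ tend to $x$ in $L^4$. Dominated convergence and (7) give
$$\limsup_{N\to\infty}\|(\alpha-\mathcal L)\varphi-g\|_{L^p(m)}\le Ce^{-\alpha T}+C_T\Big(\int\|b_n(x)-F'(x)\|^pdm\Big)^{1/p}+C_{T,n}\big(\varepsilon+\omega(\varepsilon)\big).$$
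Choose $T$ large, then $n$ large using (4), then $\varepsilon$ small. The right side becomes arbitrarily small.

The function $\varphi$ is a $C^2$ function of $x_1,\dots,x_M$, and these coordinates range over a bounded set. Approximate it in $C^2$, on a ball containing that set, by polynomials $\varphi_j$. Then $|(\alpha-\mathcal L)(\varphi_j-\varphi)|\le o(1)(1+\|F'(x)\|)$. This proves (a).

### Part (b)

Lemma 4 gives the moment condition, so $\mathcal L\mathcal P\subset L^p(\mu)$. For $\varphi\in\mathcal P$, Itô's formula gives
$$P_t\varphi-\varphi=\int_0^tP_s\mathcal L\varphi\,ds. \tag{10}$$
So the generator $\mathcal G$ of the strongly continuous contraction semigroup $P_t$ on $L^p(\mu)$ extends $(\mathcal L,\mathcal P)$. The map $\alpha-\mathcal G$ is an isomorphism from $D(\mathcal G)$, with the graph norm, onto $L^p(\mu)$. By (a), $\mathcal P$ is dense in $D(\mathcal G)$.

### Part (c)

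Necessity follows from (10). For sufficiency, put $m_\alpha=\alpha\int_0^\infty e^{-\alpha t}\,mP_t\,dt$. By (5), $\int\|F'\|\,dm_\alpha<\infty$. By (10) and the hypothesis,
$$\int(\alpha-\mathcal L)\varphi\,dm_\alpha=\alpha\int\varphi\,dm=\int(\alpha-\mathcal L)\varphi\,dm\qquad(\varphi\in\mathcal P).$$
Part (a), applied to $m+m_\alpha$ with $p=1$, gives $m_\alpha=m$ for every $\alpha>0$. Uniqueness of Laplace transforms gives $mP_t=m$.

### Part (d)

The identity $\int\mathcal L(x_j^2)\,d\mu=0$ reads
$$\int\big(2\nu\lambda_jx_j^2+2x_j\langle F'(x),e_j\rangle\big)d\mu=\int\sum_k\langle h_k(x),e_j\rangle^2d\mu .$$
Summing over $j$ shows $\int\|x\|_V^2d\mu<\infty$. Now multiply by $\lambda_j$ and sum over $j\le N$. With $s_N=\int\|A\Pi_Nx\|^2d\mu$, we get
$$\Big|2\nu s_N-\int\sum_k\|A^{1/2}\Pi_Nh_k(x)\|^2d\mu\Big|\le C\sqrt{s_N}.$$

In the Neumann case, or if $h(0)=0$, the integral is at most $\kappa^2\int\|\nabla x\|^2d\mu$, so $s_N$ is bounded. Otherwise there is $k$ with $h_k(0)\neq0$, and $h_k(x)\notin H_0^1$ for every $x\in H_0^1$. The integral then diverges, and so does $s_N$.

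If $s_N$ is bounded, then $u^x$ is an $H$-valued Itô process for $\mu$-a.e. $x$. So (10) holds in $L^2(\mu)$ for $\varphi\in C_b^2(H)$, with the first term of $\mathcal L$ read as $-\nu\langle Ax,D\varphi\rangle$. Thus $\mathcal P\subset C_b^2(H)|_{\mathcal A}\subset D(\mathcal G)$, and the middle space is a core. ∎

## 4. Proof of Theorem 2

### Part (a)

The function $\bar z=\mathbb E(u^+-u^-)\ge0$ solves
$$\partial_t\bar z+(\nu A-K)\bar z=-\mathbb E[\beta(u^+)-\beta(u^-)]\le0,\qquad\bar z(0)=2 .$$
Hence $\bar z(t)\le2e^{Kt}e^{-\nu tA}1$. Integrating over $D$ gives the bound on $R(t)$.

If $\nu\lambda_1=K$, testing with $e_1$ gives $\int_0^\infty\mathbb E\langle\beta(u^+)-\beta(u^-),e_1\rangle\,dt<\infty$. If $\beta$ is strictly increasing, $\beta^{-1}$ is uniformly continuous. So $u^+-u^-\to0$ in measure on $\Omega\times D$ along a sequence of times tending to infinity. By (6), $R(t)\to0$.

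### Part (b)

**Step 1: an inequality for nonnegative functions.** Let $g>0$ a.e. and $\eta>0$. There is $C_\eta$ such that, for all measurable $E\subset D$ and all $0\le z\in H^1(D)$,
$$\int_Ez^2\le\eta\|z\|_{H^1}^2+C_\eta\|z\|\int_Egz. \tag{11}$$
Otherwise there are $E_n$ and $z_n\geq0$ with $\|z_n\|_{H^1}=1$ and
$$\int_{E_n}z_n^2>\eta+n\|z_n\|\int_{E_n}gz_n.$$
Then $\|z_n\|^2>\eta$, so $\int_{E_n}gz_n\to0$, and $1_{E_n}z_n\to0$ in measure. The functions $z_n^2$ are uniformly integrable by Sobolev's inequality. Hence $\int_{E_n}z_n^2\to0$, a contradiction.

**Step 2: coercivity.** Put $J=1+\nu+\kappa^2/2$. There is $r_1<1$ such that
$$\frac{F'(r)-F'(s)}{r-s}\ge J\qquad\text{whenever } r_1<|s|<1,\ |r|<1,\ r\ne s.$$
Indeed, choose $r_0$ with $F''\ge J$ on $[r_0,1)$. This settles the case $r,s\ge r_0$. For $r<r_0$ and $s$ near $1$, use that $F'$ is bounded above on $(-1,r_0]$ while $F'(s)\to\infty$. The endpoint $-1$ is symmetric.

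Let $u,v\in\mathcal A\cap V$ with $F'(u),F'(v)\in H$. Put $z=(u-v)^+$ and $E=\{|v|\le r_1\}$. Then
$$\langle F'(u)-F'(v),z\rangle\ge J\|z\|^2-(J+|K|)\int_Ez^2 .$$
Apply (11) with $g(\xi)=\min_{|r|\le r_1}q\cdot h(\xi,r)$ and $\eta=\nu/(J+|K|)$. Put $M=(J+|K|)C_\eta$. Since $q\cdot h\ge0$, we obtain
$$-2\nu\|\nabla z\|^2-2\langle F'(u)-F'(v),z\rangle+\kappa^2\|z\|^2-2M\|z\|\langle q\cdot h(v),z\rangle\le-2\|z\|^2. \tag{12}$$

**Step 3: a one-sided coupling.** Let $u=u^x$. Let $v$ start at $y$ and solve (1) driven by
$$\widetilde W_t=W_t+Mq\int_0^t\|z_s\|\,ds,\qquad z=(u-v)^+ .$$
This equation is well posed by the remark after Lemma 4, because $\|z\|\le2|D|^{1/2}$. By (3) and (12),
$$\mathbb E\|z_t\|^2\le e^{-2t}\|z_0\|^2 .$$

Fix $T$. By Girsanov's theorem, $\widetilde W$ is a cylindrical Wiener process on $[0,T]$ under a measure $\mathbb Q$ whose relative entropy satisfies
$$\mathrm{KL}(\mathbb P\,|\,\mathbb Q)=\tfrac{M^2}2\,\mathbb E\int_0^T\|z_s\|^2ds\le\tfrac14M^2\|z_0\|^2\le M^2|D| .$$
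Under $\mathbb Q$, the process $v$ has the law of $u^y$.

Let $\mathrm{TV}=\sup_B|\mathbb P(B)-\mathbb Q(B)|$. We use Pinsker's inequality $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$ and the Bretagnolle–Huber inequality $\mathrm{TV}\le1-\frac12e^{-\mathrm{KL}}$. They give, uniformly in $T$,
$$\mathrm{TV}\le\min\{M\|z_0\|,\,1-2\varepsilon\},\qquad\varepsilon:=\tfrac14e^{-M^2|D|}.$$

**Step 4: contraction.** Put $\mathsf d(x,y)=\min\{1,4M\|(x-y)^+\|\}$. Suppose $\psi(x)-\psi(y)\le\mathsf d(x,y)$ for all $x,y\in\mathcal A$. Then $\psi$ is continuous with oscillation at most $1$, so
$$P_T\psi(x)-P_T\psi(y)\le\mathbb E\,\mathsf d(u_T,v_T)+\mathrm{TV}\le4Me^{-T}\|z_0\|+\mathrm{TV}.$$
Choose $T$ with $e^{-T}\le\frac12$ and $8M|D|^{1/2}e^{-T}\le\varepsilon$. If $\mathsf d(x,y)<1$, the right side is at most $\frac34\mathsf d(x,y)$. If $\mathsf d(x,y)=1$, it is at most $1-\varepsilon$. In both cases it is at most $(1-\varepsilon)\mathsf d(x,y)$.

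Since $I(x)-I(y)\le C\,\mathsf d(x,y)$, iteration and (6) give $R(jT)\le C(1-\varepsilon)^j$. As $R$ is nonincreasing, the proof is complete. ∎

## 5. Proof of Theorem 3

The hypotheses are preserved by the reflection $u\mapsto-u$. So every statement below about $u^+$ has a counterpart for $u^-$.

### A scalar barrier

Let $X$ solve
$$dX=-F'(X)\,dt+h(X)\cdot dW,\qquad X_0=1,$$
constructed as in Lemma 4 with $A$ omitted. Let $\tau_r$ be its hitting time of $r$. Formula (3) for $\|(u^x-X)^+\|^2$ and Gronwall's lemma give, for both boundary conditions,
$$u_t^x\le X_t\qquad(t\le\tau_0). \tag{13}$$

Assume (N), and fix $r\in(0,1)$. We have $F'\ge1$ near $1$, and $F'>0$ at the zeros of $h$ in $[r,1)$. By compactness there are $M,c>0$ with $F'+\frac M2|h|^2\ge c$ on $[r,1)$. Before $\tau_r$, the bounded process $e^{-MX}$ therefore has drift at least $cMe^{-M}$. Hence
$$\mathbb E\tau_r<\infty\qquad(0<r<1). \tag{14}$$

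### Part (a)

Choose $r\in(0,\frac12)$ with $h\ne0$ on $[0,2r]$. There $|h|$ is positive and $C^1$. The change of variable $\int dr/|h(r)|$ turns the scalar diffusion, until it leaves $(0,2r)$, into a Brownian motion with bounded drift.

The exit time of Brownian motion from an interval through a prescribed endpoint has a positive density on $(0,\infty)$. By Girsanov's theorem, the passage time of $X$ from $r$ to $0$ therefore charges every subset of $(0,\infty)$ of positive Lebesgue measure.

By (14) and the strong Markov property at $\tau_r$, there is $t_0$ such that $\tau_0$ charges every subset of $(t_0,\infty)$ of positive measure. After enlarging $t_0$, the same holds for $\tau_0^-$, the hitting time of $0$ from $-1$.

Put $T=t_0+1$. The laws of $\tau_0$ and $\tau_0^-$ are not mutually singular on $[0,T]$. So both dominate a measure $\pi$ on $[0,T]$ of mass $\varepsilon>0$. The constants $T$ and $\varepsilon$ depend only on $F$ and $h$.

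Let $\psi:\mathcal A\to[0,1]$ be continuous and increasing, and put $k(s)=P_{T-s}\psi(0)\in[0,1]$. By (13), $u^+_{\tau_0}\le0$, and likewise $u^-_{\tau_0^-}\ge0$. Comparison and the strong Markov property give
$$P_T\psi(1)\le\mathbb E[k(\tau_0);\tau_0\le T]+\mathbb P(\tau_0>T)\le\int k\,d\pi+1-\varepsilon,$$
$$P_T\psi(-1)\ge\mathbb E[k(\tau_0^-);\tau_0^-\le T]\ge\int k\,d\pi .$$
So $P_T$ preserves continuous increasing functions and contracts their oscillation by the factor $1-\varepsilon$. Applied to $I$, this gives $R(jT)\le2|D|(1-\varepsilon)^j$.

### Part (b)1

Now $h(0)=0$. The point $0$ is absorbing, the set $\mathcal A_+=\{0\le x\le1\}$ is invariant, and $\mu^+(\mathcal A_+)=1$. Suppose $\mu^+=\delta_0$. Then $u=u^+$ satisfies $\mathbb E\|u_t\|_1\to0$. We show that $\Lambda\le0$.

Use (3) with $\chi=e_1^2$ and $G(r)=\log(r+\eta)$ on $[0,1]$, where $\eta>0$. Completing the square (Picone's inequality) gives
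$$-\int\nabla u\cdot\nabla\frac{e_1^2}{u+\eta}\ge-\|\nabla e_1\|^2=-\lambda_1 .$$
Therefore
$$0\ge\mathbb E\int e_1^2\log\frac{u_t+\eta}{1+\eta}\ge-\nu\lambda_1t+\mathbb E\int_0^t\!\!\int e_1^2k_\eta(u),\qquad k_\eta(r)=-\frac{F'(r)}{r+\eta}-\frac{|h(r)|^2}{2(r+\eta)^2}.$$

On $[0,1)$ we have $|k_\eta|\le C(1+|F'|)$, uniformly in $\eta$. By (5), the middle expression is bounded below as $\eta\to0$. So for each $t$, $u_t>0$ a.e. on $\Omega\times D$. Dominated convergence now gives
$$\frac1t\,\mathbb E\int_0^t\!\!\int e_1^2k_0(u)\le\nu\lambda_1 .$$

Under the probability measures $t^{-1}ds\otimes\mathbb P\otimes e_1^2d\xi$, the variable $u$ tends to $0$ in probability as $t\to\infty$. By (5), $k_0(u)$ stays bounded in $L^2$. The left side thus tends to $k_0(0+)=\Lambda+\nu\lambda_1$, so $\Lambda\le0$.

Hence $\Lambda>0$ implies $\mu^+\ne\delta_0$, and likewise $\mu^-\ne\delta_0$. Remove any atom at $0$ from $\mu^\pm$ and normalize. Together with $\delta_0$, this gives three mutually singular invariant measures.

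### The drift near zero

For a solution in $\mathcal A_+$, put $\rho=\|u\|$. While $\rho>0$, put $Q=\|\nabla u\|^2/\rho^2-\lambda_1\ge0$. Itô's formula gives $d\log\rho=B\,dt+s\cdot dW$, where
$$s=\frac{\langle h(u),u\rangle}{\rho^2},\qquad |s|\le\kappa,\qquad B=-\nu(Q+\lambda_1)+\frac1{\rho^2}\int\Big(\tfrac12|h(u)|^2-F'(u)u\Big)-|s|^2 .$$

Fix $0<\gamma\le\min\{\frac12,\frac2d\}$. For every $\eta>0$,
$$|h(r)-h'(0)r|\le(\eta+C_\eta|r|^{2\gamma})|r|,\qquad-F'(r)r\le(-F''(0)+C|r|^{2\gamma})r^2 .$$
If $h'$ is Hölder continuous at $0$, we may decrease $\gamma$ and take $\eta=0$. The Gagliardo–Nirenberg inequality gives
$$\int|u|^{2+2\gamma}\le C\|u\|_{H^1}^2\|u\|^{2\gamma}\le C\rho^{2+2\gamma}(1+Q).$$
Consequently both $|s|^2$ and $\rho^{-2}\int|h(u)|^2$ differ from $|h'(0)|^2$ by at most $2\kappa\eta+C_\eta\rho^{2\gamma}(1+Q)$. Thus
$$\begin{aligned}B&\le\Lambda+3\kappa\eta-\nu Q+C_\eta\rho^{2\gamma}(1+Q),\\|s|^2&\ge|h'(0)|^2-2\kappa\eta-C_\eta\rho^{2\gamma}(1+Q).\end{aligned} \tag{15}$$

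### Part (b)2

By (15), choosing first $\eta$ and then $\rho_0$ small, we have $B\le\Lambda/2$ when $0<\rho\le\rho_0$. Choose $p\in(0,1]$ with $p\kappa^2\le|\Lambda|/2$. In this region the drift of $\rho^p$ is
$$p\rho^p\big(B+\tfrac p2|s|^2\big)\le-c_0\rho^p,\qquad c_0=p|\Lambda|/4 .$$
For $c\le c_0$, the process $e^{ct}\rho_t^p$ is therefore a supermartingale until $\rho$ reaches $\rho_0$. A possible absorption at $0$ is handled by localization and Fatou's lemma.

Define $\rho_1$ by $(\rho_1/\rho_0)^p=\frac14$. Let $\sigma$ be the first time $\rho\le\rho_1$, and $\sigma'$ the first later time $\rho\ge\rho_0$. By (13) and (14), $\mathbb E\sigma$ is bounded uniformly over initial data in $\mathcal A_+$. The Markov property then gives uniform geometric tails for $\sigma$. So for some $c\in(0,c_0]$ we have $\mathbb Ee^{c\sigma}\le2$ for all these data.

Optional stopping yields
$$\mathbb E[e^{c\sigma'};\sigma'<\infty]\le\tfrac12,\qquad\mathbb E[e^{ct}\rho_t^p;t<\sigma']\le2|D|^{p/2}+2\rho_1^p=:C_1 .$$
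Let $m_T=\sup\{e^{ct}\,\mathbb E\|u_t^x\|^p:x\in\mathcal A_+,\ t\le T\}$, which is finite. The strong Markov property at $\sigma'$ gives $m_T\le C_1+m_T/2$. Hence $\mathbb E\|u_t^+\|^p\le2C_1e^{-ct}$.

The same argument applies to $u^-$. Since $\|x\|_1\le C\|x\|^p$ on $\mathcal A$, the function $R(t)$ decays exponentially.

### Part (b)3

Use (15) with $\Lambda=\eta=0$. Put $Y(\rho)=\log\rho-\rho^\gamma$, which is increasing on $(0,1]$. For $\rho\le1$ its drift is
$$(1-\gamma\rho^\gamma)B-\tfrac{\gamma^2}2\rho^\gamma|s|^2\le-\tfrac\nu2Q-\tfrac{\gamma^2}2|h'(0)|^2\rho^\gamma+C\rho^{2\gamma}(1+Q).$$
Since $h'(0)\ne0$, there are $c>0$ and $\rho_0<1$ such that this is at most $-c\rho^\gamma$ for $0<\rho\le\rho_0$.

Choose a concave $C^2$ function $\zeta$ with $0<\zeta'\le1$ on $(-\infty,Y(\rho_0))$ and $\zeta'=0$ elsewhere. Then $Z=\zeta(Y(\min\{\rho,\rho_0\}))$ is a $C^2$ function of $\rho>0$, and
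$$dZ\le-f(\rho)\,dt+dM_t .$$
Here $f\ge0$ is bounded and strictly positive on $(0,\rho_0)$, and $M$ is a martingale with $\langle M\rangle_t\le\kappa^2t$.

Suppose $\mu^+\ne\delta_0$. Its normalized restriction $\mu$ to $\mathcal A_+\setminus\{0\}$ is invariant. The stationary solution with law $\mu$ never hits $0$, because $0$ is absorbing and $\mu(\{0\})=0$. For this solution,
$$0\le\frac1t\int_0^tf(\rho_r)\,dr\le\frac{Z_0-Z_t+M_t}t .$$
The right side tends to $0$ in probability, since the law of $Z_t$ does not depend on $t$. By bounded convergence, $\int f(\|x\|)\,d\mu=0$, so $\mu(\|x\|<\rho_0)=0$.

By path continuity, the stationary solution then never enters $\{\|x\|<\rho_0\}$. This contradicts (13) and (14), applied with $r|D|^{1/2}<\rho_0$. Thus $\mu^+=\delta_0$, and likewise $\mu^-=\delta_0$. By (6), the invariant measure is unique. ∎
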